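\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{theorem}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{defi}{Definition}
\theorembodyfont{\upshape}
\newtheorem{exem}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\proof}{\noindent {\bf Proof:} \hspace{0.1in}}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\TI}{\mathrm{I}}
\newcommand{\TII}{\mathrm{II}}

\begin{document}

\title{The Darboux Theorem and its Converse \\ for Closed Forms of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
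\noindent
We determine, in every dimension, the alternating $3$-forms for which Darboux's
theorem holds, in the sense that every closed differential form of that linear
type has constant coefficients in suitable local coordinates. Up to a kernel,
they make up two series, both multilagrangian. We also solve the problem in
codegree at most three, and hence in every degree and dimension in which the
number of linear types is finite.
\end{abstract}


\section*{Introduction}

A closed $2$-form of constant rank has no local invariants other than its rank.
For closed forms of higher degree, which take the place of the symplectic form
in classical field theory, this is no longer true. One of the basic problems of
multisymplectic geometry is therefore to find the algebraic conditions under
which a closed form admits canonical coordinates. Forger and Gomes~\cite{FG} put
this question at the center of their work and, extending a theorem of
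Martin~\cite{Mar}, gave a sufficient condition: the form should possess an
isotropic distribution of a special kind, which they call multilagrangian, and
this distribution should be involutive.

Our purpose here is to answer the question completely in degree three. In
particular, we shall see that in this degree the multilagrangian condition is
necessary.

Let us first make the problem precise. Fix an alternating $k$-form $\alpha$ on a
real vector space $V$ of dimension $m$. A differential form $\omega$ on a
manifold $P$ has \emph{linear type} $\alpha$ if each $\omega_p$ is the pull-back
of $\alpha$ by some isomorphism $T_pP \to V$, and it is \emph{flat} if it has
constant coefficients in suitable coordinates around each point. A flat form is
closed and of locally constant linear type. We say that $\alpha$ is a
\emph{Darboux form} if, conversely, every smooth closed form of linear type
$\alpha$ is flat. For $k \leqslant 2$ every form is a Darboux form. For $k=3$
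there are two natural candidates. The first is a family of symplectic forms
parametrized by a line,
\begin{equation} \label{eq:I}
 \omega~=~dt \wedge \sum_{i=1}^N dq^i \wedge dp_i \qquad (m = 2N+1)~,
\end{equation}
and the second is the canonical form on the bundle of $2$-forms over an
$N$-dimensional manifold,
\begin{equation} \label{eq:II}
 \omega~=~\sum_{1 \leqslant i<j \leqslant N} dp_{ij} \wedge dq^i \wedge dq^j
 \qquad \bigl( m = \tfrac12 N(N+1) \bigr)~.
\end{equation}
We denote their linear types by $\TI_N$ and $\TII_N$; thus $\TI_1 = \TII_2$ is
the volume form in dimension three. Both are multilagrangian in the sense of
Ref.~\cite{FG}, over a base of dimension one and zero, respectively. Our main
result, Theorem~\ref{thm:MAIN}, is the following.
\begin{quote}
 \emph{A nonzero $3$-form is a Darboux form if and only if, after dividing out
 its kernel, it is of type $\TI_N$ with $N \neq 2$ or of type $\TII_N$ with
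 $N \geqslant 4$.}
\end{quote}
So there are at most two non-degenerate Darboux types of degree three in any
given dimension, and there is none in dimensions $5,6,8,12,14,\ldots$\,. Every
type outside the list is realized by a closed form with rational coefficients
that is not even parallel for any torsion-free connection. By the same method we
prove, in Theorem~\ref{thm:CODEG}, that a form of degree $k \geqslant 3$ and
codegree $m-k \leqslant 3$ is a Darboux form only if it is decomposable.

Earlier work has proceeded one linear type at a time. The types occurring in
field theory are treated in Refs~\cite{Mar,LDS,FG}, and several others in
Refs~\cite{RW,GLRR}; a survey is given in Ref.~\cite{Ry}. Flatness criteria are
known for all $3$-forms in dimension six and for forms of codegree
two~\cite{DPT,Ry}. More recently, de Le\'on, Izquierdo-L\'opez and
Lainz~\cite{LIL} have set up the general problem in terms of Spencer cohomology
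and have shown that, already for $3$-forms, obstructions to flatness occur in
arbitrarily high order. A complete answer cannot be reached by inspecting normal
forms, since from dimension nine on the linear types of $3$-forms depend on
continuous parameters~\cite{Mat}, at least $\binom{m}{3} - m^2$ of them, and no
classification is available in general. It should be said that the two series
above are familiar, and that the involutivity conditions attached to them are
known to be automatic in suitable dimensions~\cite{Ry}. We prove the ``if'' half
of the theorem only because the exact range of $N$ is needed. What is new is
that there are no other cases.

The reason why normal forms can be dispensed with is that \emph{every} constant
$3$-form can be deformed in a canonical way. Given $u,v \in V$, let $a$ and $b$
be the radial primitives of the $2$-forms $\ii_u\alpha$ and $\ii_v\alpha$, and
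let $t$ be the linear function $\alpha(u,v,\cdot)$. Then the closed form
\begin{equation} \label{eq:DEF}
 \omega~=~\alpha \,+\, d \left( \frac{a \wedge b}{1-t} \right)
\end{equation}
turns out to have linear type exactly $\alpha$ near the origin. In the language
of two-dimensional field theory, $a$ and $b$ are the Noether currents of two
translations, and adding their exterior product is the analogue of a
current-current or $T\bar{T}$ deformation (see Ref.~\cite[Sect.~5]{Ca}). If
$\alpha$ is a Darboux form, all the forms~(\ref{eq:DEF}) are flat. This imposes
a linear condition on the stabilizer of $\alpha$, and we show that the condition
is strong enough to determine $\alpha$. The algebra is carried out in the first
two sections and is transferred to manifolds in the following three.


\section{Forms of degree three on vector spaces} \label{sec:ALG3}

Let $V$ be a real or complex vector space of dimension $m$, with basis $\{e_i\}$
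and dual basis $\{e^i\}$. For a form $\gamma$ and a vector $w$ we write
$\gamma_w = \ii_w\gamma$. The \textbf{kernel} of $\gamma$ consists of the $w$
with $\gamma_w = 0$, and $\gamma$ is \textbf{non-degenerate} if its kernel is
zero. The \textbf{support} of a form or multivector is the smallest subspace in
whose exterior algebra it lies; for a $2$-form $f$ it consists of the covectors
$f_w$. Annihilators are denoted by $\bot$. An endomorphism $A$ of $V$ acts as a
derivation on multivectors and, through its transpose, on forms. For the
endomorphism $\zeta \otimes w : y \mapsto \zeta(y)\,w$ this means
\begin{equation} \label{eq:ACT}
 (\zeta \otimes w) \cdot \gamma~=~\zeta \wedge \gamma_w \quad , \quad
 (\zeta \otimes w) \cdot \Lambda~=~w \wedge \ii_\zeta \Lambda~.
\end{equation}
The \textbf{stabilizer} of a form $\alpha$ is the Lie algebra of all $A$ with
$A \cdot \alpha = 0$.

\begin{defi}~
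 Let $\g$ be a Lie subalgebra of $\gl(V)$. A vector-valued $2$-form
 $\tau \in \bw^2 V^* \otimes V$ is \textbf{removable} for $\g$ if there is a
 linear map $x \mapsto A_x$ from $V$ to $\g$ such that
 \begin{equation} \label{eq:REM}
  \tau(x,y)~=~A_x y - A_y x \qquad \mbox{for $\,x,y \in V$}~.
 \end{equation}
 It is removable for a form $\alpha$ if it is removable for the stabilizer of
 $\alpha$.
\end{defi}
This is the classical condition for $\tau$ to represent zero intrinsic
torsion~\cite{St}. The removable forms make up a linear subspace, whose
formation commutes with complexification. In particular, if $\tau$ depends
polynomially on some parameters and is removable for all their real values, then
it is removable, for the complexified algebra, for all their complex values.

Removability will be used only through three consequences.
\begin{prp}~ \label{prp:REM}
 Let $\tau$ be removable for $\g$.
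 \begin{itemize}
  \item[(a)] If $W$ is a $\g$-invariant subspace, then $\tau(W,W) \subset W$.
        For $x \in W$, the map $\tau(x,\cdot)$ induces on $V/W$ an element of
        the image of $\g$ in $\gl(V/W)$.
  \item[(b)] If $\g$ annihilates a form $\gamma$ and $\tau = \beta \otimes w$,
        then $\beta \wedge \gamma_w = 0$.
  \item[(c)] If $\g$ annihilates a trivector $\Lambda$, then there is a covector
        $\eta$ such that
        \[
         \sum_{i,j} \tau(e_i,e_j) \wedge \Lambda(e^i,e^j,\cdot)~=~\ii_\eta\Lambda~.
        \]
 \end{itemize}
\end{prp}
\proof
For $x \in W$ we have $A_y x \in W$, so $\tau(x,y) \equiv A_x y$ modulo $W$. This
gives~(a). Put $A_i = A_{e_i}$. Statement~(b) follows from
\[
 0~=~\sum_i e^i \wedge (A_i \cdot \gamma)~
 =~\sum_{i,j} e^i \wedge e^j \wedge \gamma_{A_i e_j}~
 =~\tfrac12 \sum_{i,j} e^i \wedge e^j \wedge \gamma_{\tau(e_i,e_j)}~.
\]
For~(c), contract the identity
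$0 = A_i \cdot \Lambda = \sum_j A_i e_j \wedge \ii_{e^j}\Lambda$ with $e^i$ and
sum over $i$:
\[
 0~=~\sum_{i,j} e^i(A_i e_j) \; \ii_{e^j}\Lambda \,+\,
     \sum_{i,j} A_i e_j \wedge \Lambda(e^i,e^j,\cdot)~.
\]
By antisymmetry in $i$ and $j$, the last sum is one half of the sum in the
statement.
\qed

We also need two standard facts about irreducible representations.
\begin{prp}~ \label{prp:IRR}
 Let $E$ be a complex vector space and let $\h \subset \gl(E)$ be a Lie algebra
 acting irreducibly.
 \begin{itemize}
  \item[(a)] If $F \subset \bw^2 E$ is a nonzero invariant subspace all of whose
        elements are decomposable, then $\dim E \leqslant 3$ and $F = \bw^2 E$.
  \item[(b)] If $\h$ annihilates a nonzero form of positive degree, then $\h$ is
        semisimple, and the pairing between invariant $3$-forms and invariant
        trivectors is non-degenerate. If $\gamma$ and $\Lambda$ are such
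        invariants and $\langle \gamma,\Lambda \rangle \neq 0$, there is a
        constant $c \neq 0$ such that, for all $x \in E$ and $\xi \in E^*$,
        \begin{equation} \label{eq:SCHUR}
         \sum_{i,j} \gamma(x,e_i,e_j) \, \Lambda(e^i,e^j,\cdot) = c\,x~,\quad
         \sum_{i,j} \Lambda(\xi,e^i,e^j) \, \gamma(e_i,e_j,\cdot) = c\,\xi~.
        \end{equation}
 \end{itemize}
\end{prp}
\proof
(a) Polarizing $f \wedge f = 0$ gives $f \wedge f' = 0$ for $f,f' \in F$. So the
projective lines defined by the nonzero elements of $F$ meet pairwise, and are
therefore concurrent or coplanar. In the first case the invariant subspace
$\{ x \,|\, x \wedge F = 0 \}$ is nonzero, hence equal to $E$, and $\dim E = 2$.
In the second case the sum of the supports, which is invariant and hence equal
to $E$, has dimension at most $3$. For $\dim E = 2$ or $3$ the representation
$\bw^2 E$ is irreducible.

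(b) An irreducible linear Lie algebra is reductive and its center consists of
scalars. No nonzero scalar annihilates a nonzero form of positive degree, so
$\h$ is semisimple, and the statement on the pairing follows from complete
reducibility. The left hand sides in equation~(\ref{eq:SCHUR}) define mutually
transposed endomorphisms which commute with $\h$ and whose trace is a nonzero
multiple of $\langle \gamma,\Lambda \rangle$. Now apply Schur's lemma.
\qed

What distinguishes degree three is that the contractions of a $3$-form $\alpha$
are $2$-forms. They can therefore be used to build vector-valued $2$-forms,
namely
\begin{equation} \label{eq:TAU}
 \tau_{u,v}~=~\alpha_v \otimes u \,-\, \alpha_u \otimes v \qquad (u,v \in V)~.
\end{equation}
We shall see in Section~\ref{sec:DEF} that $\tau_{u,v}$ is the torsion of the
deformation~(\ref{eq:DEF}). The following theorem is the algebraic core of the
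paper.
\begin{thm}~ \label{thm:ALG3}
 Let $\alpha$ be a non-degenerate $3$-form on a real vector space $V \neq \{0\}$,
 and suppose that $\tau_{u,v}$ is removable for $\alpha$ for all $u,v \in V$.
 Then $\alpha$ is of type $\TI_N$ or $\TII_N$ for some $N$. That is, in a
 suitable basis of $V^*$,
 \begin{equation} \label{eq:NF}
  \alpha~=~e^0 \wedge \sum_{i=1}^N e^i \wedge f_i \qquad \mbox{or} \qquad
  \alpha~=~\sum_{1 \leqslant i<j \leqslant N} f_{ij} \wedge e^i \wedge e^j~.
 \end{equation}
\end{thm}
\proof
The hypotheses survive complexification. In the first three steps, $V$ and the
stabilizer $\g$ of $\alpha$ are taken to be complex.

\medskip\noindent
\emph{Step 1: the irreducible case.}
Suppose that $\g$ acts irreducibly. By Proposition~\ref{prp:IRR}(b) there is an
invariant trivector $\Lambda$ for which equation~(\ref{eq:SCHUR}) holds with
$\gamma = \alpha$. Then
\[
 \sum_{i,j} \tau_{u,v}(e_i,e_j) \wedge \Lambda(e^i,e^j,\cdot)~
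 =~c \, u \wedge v - c \, v \wedge u~=~2c \; u \wedge v~.
\]
By Proposition~\ref{prp:REM}(c), the map $\eta \mapsto \ii_\eta\Lambda$ from
$V^*$ to $\bw^2 V$ is onto. Hence $\binom{m}{2} \leqslant m$, so $m=3$ and
$\alpha$ is a volume form.

\medskip\noindent
\emph{Step 2: a maximal invariant subspace.}
Otherwise, let $L \neq \{0\}$ be a maximal proper invariant subspace. Take
$x,y \in L$ and put $\eta = \alpha(x,y,\cdot)$. By Proposition~\ref{prp:REM}(a),
\[
 \tau_{u,v}(x,y)~=~\eta(v)\,u - \eta(u)\,v~\in~L \qquad \mbox{for all $u,v$}~.
\]
If $\eta \neq 0$, choosing $\eta(v) = 1$ and $\eta(u) = 0$ shows that
$\ker\eta \subset L$, and so $\ker\eta = L$. This leaves two possibilities. If
$L$ is a hyperplane, say $L = \ker\xi$, then $\alpha$ vanishes on $L$, that is,
$\xi \wedge \alpha = 0$. If $L$ has codimension at least $2$, then
$\alpha(x,y,\cdot) = 0$ for all $x,y \in L$, that is, $L$ is \textbf{isotropic}.

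\medskip\noindent
\emph{Step 3: the isotropic case.}
Let $Q = V/L$ and let $\h$ be the image of $\g$ in $\gl(Q)$. It acts
irreducibly, since $L$ is maximal. As $L$ is isotropic and $\alpha$ is
non-degenerate, $x \mapsto \alpha_x$ maps $L$ isomorphically onto a nonzero
subspace $F$ of $\bw^2 L^\bot = \bw^2 Q^*$. This subspace is $\h$-invariant,
because $A \cdot \alpha_x = -\alpha_{Ax}$ for $A \in \g$. We claim that
\begin{equation} \label{eq:ML}
 F~=~\bw^2 Q^*~.
\end{equation}

For $x \in L$ and $f = \alpha_x$ we have
$\tau_{u,v}(x,y) = f(u,y)\,v - f(v,y)\,u$. Thus Proposition~\ref{prp:REM}(a) gives
\begin{equation} \label{eq:H}
 f_u \otimes v - f_v \otimes u~\in~\h \qquad \mbox{for $\,f \in F$, $u,v \in Q$}~.
\end{equation}
Applying this endomorphism to $f$ itself, we find $2 f_u \wedge f_v \in F$, so
\begin{equation} \label{eq:F1}
 \bw^2 (\supp f)~\subset~F \qquad \mbox{for $\,f \in F$}~.
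\end{equation}
(In Jordan theory, such a subspace $F$ is called an inner ideal.) Taking instead
$v = w$ in the kernel of $f$ and applying~(\ref{eq:H}) to another element of
$F$, we find
\begin{equation} \label{eq:F2}
 \zeta \wedge f'_w~\in~F \qquad
 \mbox{for $\,f,f' \in F$, $\zeta \in \supp f$, $w \in \ker f$}~.
\end{equation}

Let $U$ be a subspace of $Q^*$ of largest dimension with $\bw^2 U \subset F$. If
$\dim U \leqslant 2$, then by~(\ref{eq:F1}) all elements of $F$ are decomposable,
and the claim follows from Proposition~\ref{prp:IRR}(a). So let
$\dim U \geqslant 3$, and assume that $U \neq Q^*$.

Let $w \in U^\bot$ and $f' \in F$. Using~(\ref{eq:F2}) with $f$ running through
$\bw^2 U$, we get $U \wedge f'_w \subset F$. By the maximality of $U$,
\begin{equation} \label{eq:F3}
 f'_w~\in~U \qquad \mbox{for $\,f' \in F$, $w \in U^\bot$}~.
\end{equation}
The supports of the elements of $F$ span an invariant subspace, hence all of
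$Q^*$, and by~(\ref{eq:F1}) $F$ is spanned by decomposable forms. So there is a
decomposable $f \in F$ whose support is not contained in $U$. Choose
$w \in U^\bot$ with $f_w \neq 0$. By~(\ref{eq:F3}), $\xi = f_w$ lies in $U$, and
therefore
\[
 f~=~\xi \wedge \zeta \qquad \mbox{with $\,\xi \in U$, $\zeta \notin U$}~.
\]
Now let $\xi' \in U$ be arbitrary. Since $\dim U \geqslant 3$, there is an
$\eta \in U$ outside the span of $\xi$ and $\xi'$, and hence outside the span of
$\xi$, $\xi'$ and $\zeta$. Choose $w' \in Q$ annihilated by these three
covectors and such that $\eta(w') = 1$. Then $w' \in \ker f$ and
$(\eta \wedge \xi')_{w'} = \xi'$, so~(\ref{eq:F2}) gives
$\zeta \wedge \xi' \in F$. Thus $\bw^2(U + \mathbb{C}\zeta) \subset F$,
contradicting the choice of $U$. This proves equation~(\ref{eq:ML}).

\medskip\noindent
\emph{Step 4: return to the real numbers.}
If the linear equation $\xi \wedge \alpha = 0$ has a nonzero complex solution,
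it has a nonzero real solution $e^0$. Then $\alpha = e^0 \wedge \sigma$, and the
non-degeneracy of $\alpha$ forces $\sigma$ to be symplectic on $\ker e^0$. So
$\alpha$ is of type $\TI_N$. This covers Step~1 and the first possibility in
Step~2.

In the isotropic case, the conjugate subspace $\bar{L}$ is also isotropic and
maximal invariant. If $\bar{L} \neq L$, then $L + \bar{L}$ is the whole space
and $\alpha = 0$, since among three vectors taken from $L$ or $\bar{L}$, two
belong to the same subspace. Hence $L$ is the complexification of a real
subspace, which again satisfies equation~(\ref{eq:ML}). Let $e^1,\ldots,e^N$ be a
real basis of $L^\bot$. Then
$\alpha = \sum_{i<j} f_{ij} \wedge e^i \wedge e^j + \alpha_0$, where the $f_{ij}$
restrict to a basis of $L^*$ and $\alpha_0 \in \bw^3 L^\bot$. The term
$\alpha_0$ is absorbed by adding elements of $L^\bot$ to the $f_{ij}$, so
$\alpha$ is of type $\TII_N$.
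\qed

\noindent
Equation~(\ref{eq:ML}) is the defining property of a multilagrangian subspace in
Ref.~\cite{FG}, for a base reduced to a point. There it is a hypothesis, whereas
here both the subspace and the property are conclusions.


\section{Forms of small codegree on vector spaces} \label{sec:ALGC}

In small codegree the role of the forms $\tau_{u,v}$ is taken over by simpler
ones.
\begin{defi}~
 A \textbf{shear} of a form $\alpha$ is a vector-valued $2$-form
 $\beta \otimes w$ such that $\beta \wedge \alpha_w = 0$.
\end{defi}
\begin{thm}~ \label{thm:ALGC}
 Let $\alpha$ be a non-degenerate form of degree $k \geqslant 3$ on a real vector
 space $V$ of dimension $m$, where $1 \leqslant m-k \leqslant 3$. Then $\alpha$
 has a shear which is not removable.
\end{thm}
\proof
Fix a volume form and write $\alpha$ as its contraction with a multivector
$\Lambda$ of degree $m-k$. Under this correspondence, contraction and exterior
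multiplication are exchanged, up to sign. Thus non-degeneracy means that
$w \wedge \Lambda \neq 0$ for all $w \neq 0$. This excludes $m-k=1$ and shows
that the support $S$ of $\Lambda$ has dimension at least $4$. Moreover,
\begin{equation} \label{eq:SH}
 \beta \otimes w~\mbox{is a shear whenever}~~\ii_w\beta = 0~~\mbox{and}~~
 w \wedge \ii_\beta\Lambda = 0~.
\end{equation}
An element $A$ of the stabilizer $\g$ of $\alpha$ satisfies
$A \cdot \Lambda = (\tr A)\,\Lambda$. In particular, $S$ is $\g$-invariant. We
distinguish three cases.

\medskip\noindent
\emph{Case 1: $S \neq V$.}
Since $\dim S \geqslant 4$, the map $\beta \mapsto \ii_\beta\Lambda$ from
$\bw^2 S^*$ to $\bw^{m-k-2} S$ has a nonzero element $\beta$ in its kernel.
Choose a complement of $S$ and a nonzero vector $w$ in it, and extend $\beta$ to
$V$ so that this complement lies in its kernel. Then $\beta \otimes w$ is a
shear. It does not map $S \times S$ into $S$, so it is not removable, by
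Proposition~\ref{prp:REM}(a).

\medskip\noindent
\emph{Case 2: $S = V$ and $m-k=2$.}
Here $\Lambda$ is the inverse of a symplectic form $\sigma$, and $m \geqslant 6$.
Letting $A \in \g$ act on $\Lambda^{m/2}$ gives $\tr A = \frac{m}{2}\,\tr A$, so
$\g$ annihilates $\Lambda$ and $\sigma$. Fix $w \neq 0$. Among the $2$-forms
$\beta$ with $\ii_w\beta = 0$, those with $\ii_\beta\Lambda = 0$ form a space of
dimension at least $\binom{m-1}{2} - 1$, while those with
$\beta \wedge \sigma_w = 0$ form a space of the smaller dimension $m-2$. So there
is a shear $\beta \otimes w$ with $\beta \wedge \sigma_w \neq 0$. By
Proposition~\ref{prp:REM}(b), it is not removable.

\medskip\noindent
\emph{Case 3: $S = V$ and $m-k=3$.}
Again $m \geqslant 6$. For $\xi,\zeta \in V^*$ put
$w(\xi,\zeta) = \Lambda(\xi,\zeta,\cdot)$. By~(\ref{eq:SH}),
\begin{equation} \label{eq:SH3}
 (\xi \wedge \zeta) \otimes w(\xi,\zeta)
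\end{equation}
is a shear. Assume that all these shears are removable. They depend polynomially
on $\xi$ and $\zeta$, so we may complexify.

Suppose first that there is a maximal proper invariant subspace $W \neq \{0\}$.
Take $0 \neq \eta \in W^\bot$ and $x,y \in W$. By Proposition~\ref{prp:REM}(a),
\[
 \Lambda(\xi,\zeta,\eta) \; (\xi \wedge \zeta)(x,y)~=~0
 \qquad \mbox{for all $\xi,\zeta$}~.
\]
The first factor is a nonzero polynomial in $(\xi,\zeta)$, because $S=V$. So the
second vanishes identically, and $W$ is a line, spanned by a vector $x$. Since
$x \wedge \Lambda \neq 0$, the image $\Lambda'$ of $\Lambda$ in $\bw^3 Q$, where
$Q = V/W$, is nonzero. The image $\h$ of $\g$ in $\gl(Q)$ is irreducible and
preserves the line of $\Lambda'$. For $\zeta \in Q^*$ and $\xi(x) = 1$,
Proposition~\ref{prp:REM}(a) shows that $\zeta \otimes w(\xi,\zeta)$ induces an
element of $\h$. Subtracting the elements obtained from two choices of $\xi$, we
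get
\[
 \zeta \otimes \Lambda'(\xi',\zeta,\cdot)~\in~\h
 \qquad \mbox{for $\,\xi',\zeta \in Q^*$}~.
\]
These endomorphisms are nilpotent, so they annihilate $\Lambda'$. By
equation~(\ref{eq:ACT}), this says that the bivector $\lambda = \ii_\zeta\Lambda'$
satisfies $\ii_{\xi'}\lambda \wedge \lambda = 0$ for all $\xi'$, whence
$\lambda \wedge \lambda = 0$. The $\ii_\zeta\Lambda'$ thus form a nonzero
invariant space of decomposable bivectors. Proposition~\ref{prp:IRR}(a) gives
$m-1 \leqslant 3$, a contradiction.

Suppose now that $\g$ acts irreducibly. By Proposition~\ref{prp:IRR}(b) it is
semisimple, so it annihilates $\Lambda$, and there is an invariant $3$-form
$\gamma$ satisfying equation~(\ref{eq:SCHUR}). Proposition~\ref{prp:REM}(b) gives
$\xi \wedge \zeta \wedge \gamma_{w(\xi,\zeta)} = 0$. Polarizing in $\zeta$, we
obtain
\[
 \xi \wedge e^i \wedge \gamma_{w(\xi,\zeta)} \,+\,
 \xi \wedge \zeta \wedge \gamma_{w(\xi,e^i)}~=~0~.
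\]
Contract with $e_i$ and sum over $i$. The first term yields
$-(m-3)\, \xi \wedge \gamma_{w(\xi,\zeta)}$, and the second yields
\[
 \zeta \wedge \gamma_{w(\xi,\xi)} \,-\, \xi \wedge \gamma_{w(\xi,\zeta)} \,+\,
 \xi \wedge \zeta \wedge \sum_i \gamma\bigl( w(\xi,e^i),e_i,\cdot \bigr)~
 =~-\,\xi \wedge \gamma_{w(\xi,\zeta)}~,
\]
since $w(\xi,\xi) = 0$ and the last sum equals $-c\,\xi$. Hence
$\xi \wedge \gamma_{w(\xi,\zeta)} = 0$, and by antisymmetry also
$\zeta \wedge \gamma_{w(\xi,\zeta)} = 0$. In other words, every nonzero
decomposable $2$-form is an eigenvector of the endomorphism
\[
 \xi \wedge \zeta~\longmapsto~\gamma_{w(\xi,\zeta)}
\]
of $\bw^2 V^*$. The eigenvalue is constant, because the Grassmannian is
connected, so this endomorphism is a scalar. Its trace is $cm/2 \neq 0$, so it is
invertible. But it factors through $V$, which gives $\binom{m}{2} \leqslant m$,
again a contradiction.
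\qed


\section{Deformations and their torsion} \label{sec:DEF}

We now return to real vector spaces and show that shears and the forms
$\tau_{u,v}$ do occur as the torsion of closed differential forms. It is
convenient to use a property weaker than flatness.
\begin{defi}~
 A differential form $\omega$ is \textbf{locally parallel} if around each point
 there is a torsion-free linear connection $\nabla$ with $\nabla\omega = 0$.
\end{defi}
A flat form is locally parallel, as one sees by taking the trivial connection of
a chart in which it has constant coefficients.

Let $\theta$ be a smooth map from a neighborhood of $0$ in $V$ to $GL(V)$, with
$\theta(0) = \mathrm{id}$. We may regard $\theta$ as a $V$-valued $1$-form. For
any form $\alpha$ on $V$, we write $\theta^*\alpha$ for the differential form
whose value at $x$ is $\theta(x)^*\alpha$. By construction, it has linear type
$\alpha$.
\begin{prp}~ \label{prp:TOR}
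 If $\theta^*\alpha$ is locally parallel, then the value of $d\theta$ at the
 origin is removable for $\alpha$.
\end{prp}
\proof
For constant vector fields $x,y$, let $\Gamma_x y$ be the value of $\nabla_x y$
at the origin, so that $\Gamma_x y = \Gamma_y x$. At the origin,
$\nabla_x(\theta^*\alpha) = (\partial_x\theta - \Gamma_x) \cdot \alpha$. Hence
$A_x = (\partial_x\theta)(0) - \Gamma_x$ belongs to the stabilizer of $\alpha$,
and
\[
 A_x y - A_y x~=~(\partial_x\theta)(0)\,y - (\partial_y\theta)(0)\,x~
 =~(d\theta)_0(x,y)~.
\]
\qed

\begin{thm}~ \label{thm:DEF}
 Let $\alpha$ be a form on $V$. Let $\tau$ be a shear of $\alpha$ or, if $\alpha$
 has degree three, one of the forms $\tau_{u,v}$. Then there is a map $\theta$ as
 above, with rational functions as entries, such that $\theta^*\alpha$ is closed
 and $(d\theta)_0 = \tau$.
\end{thm}
\proof
For a constant $2$-form $\beta$, the $1$-form $x \mapsto \frac12\,\ii_x\beta$
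vanishes at the origin and has exterior derivative $\beta$; we call it the radial
primitive of $\beta$. For arbitrary $1$-forms $\mu,\nu$ and vectors $u,v$,
expanding by multilinearity gives
\begin{equation} \label{eq:EXP}
 (\mathrm{id} + \mu \otimes u + \nu \otimes v)^* \alpha~
 =~\alpha + \mu \wedge \alpha_u + \nu \wedge \alpha_v
   + \mu \wedge \nu \wedge \ii_v\ii_u\alpha~,
\end{equation}
because all further terms contain $u$ or $v$ twice.

If $\tau = \beta \otimes w$ is a shear, let $b$ be the radial primitive of
$\beta$ and put $\theta = \mathrm{id} + b \otimes w$. Then $d\theta = \tau$, and
$\theta^*\alpha = \alpha + b \wedge \alpha_w$ has exterior derivative
$\beta \wedge \alpha_w = 0$.

If $\alpha$ has degree three and $\tau = \tau_{u,v}$, let $a$ and $b$ be the
radial primitives of $\alpha_u$ and $\alpha_v$. Let $t(x) = \alpha(u,v,x)$, so
that $dt = \ii_v\ii_u\alpha$, and put
\[
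 \theta~=~\mathrm{id} \,+\, \frac{b \otimes u - a \otimes v}{1-t}~.
\]
Since $a$, $b$ and $t$ vanish at the origin, $(d\theta)_0 = \tau_{u,v}$. By
equation~(\ref{eq:EXP}),
\[
 \theta^*\alpha~
 =~\alpha + \frac{b \wedge \alpha_u - a \wedge \alpha_v}{1-t}
   + \frac{a \wedge b \wedge dt}{(1-t)^2}~
 =~\alpha + d \left( \frac{a \wedge b}{1-t} \right) ,
\]
where we have used $d(a \wedge b) = b \wedge \alpha_u - a \wedge \alpha_v$. This
is the closed form~(\ref{eq:DEF}).
\qed


\section{Integrability} \label{sec:INT}

It remains to decide which of the types $\TI_N$ and $\TII_N$ really are Darboux
forms. Let $\omega$ be a smooth form of one of these types. Around each point
there is a smooth coframe in which $\omega$ is given by
equation~(\ref{eq:NF}), because the orbit of a form under $GL(V)$ is a
submanifold onto which the group submerses. Such a coframe defines a hyperplane
distribution $H = \ker e^0$ in type $\TI_N$, and an isotropic distribution
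$L = \bigcap_i \ker e^i$ in type $\TII_N$. As mentioned in the introduction,
results of the following kind can be found in Ref.~\cite{Ry}.
\begin{thm}~ \label{thm:INT}
 If $\omega$ is closed and of type $\TI_N$ with $N \geqslant 3$, then $H$ is
 involutive. If $\omega$ is closed and of type $\TII_N$ with $N \geqslant 4$,
 then $L$ is involutive.
\end{thm}
\proof
In the first case write $\omega = e^0 \wedge \sigma$. From
$e^0 \wedge d\omega = 0$ it follows that $de^0 \wedge \sigma$ vanishes on $H$. In
dimension $2N \geqslant 6$, multiplication by a symplectic form is injective on
$2$-forms. So $de^0$ vanishes on $H$.

In the second case put $Q = TP/L$ and let $R : \bw^2 L \to Q$ be the tensor
defined by $R(X,Y) = [X,Y] \bmod L$. Evaluate $d\omega$ on three sections
$X,Y,Z$ of $L$ and an arbitrary fourth vector field. Since $L$ is isotropic, the
only terms that survive in Cartan's formula are those containing a bracket of
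two of $X,Y,Z$. Working at one point and identifying $L$ with $\bw^2 Q^*$ by
contraction with $\omega$, we obtain
\begin{equation} \label{eq:CYC}
 \ii_{R(f,g)} h + \ii_{R(g,h)} f + \ii_{R(h,f)} g~=~0
 \qquad \mbox{for $\,f,g,h \in \bw^2 Q^*$}~.
\end{equation}
Fix $0 \neq \xi \in Q^*$ and put
$r(\eta,\zeta) = R(\xi \wedge \eta,\xi \wedge \zeta)$. By
equation~(\ref{eq:CYC}), $\ii_{r(\eta,\zeta)} h$ lies in the span of
$\xi,\eta,\zeta$ for every $h$. If $r(\eta,\zeta) \neq 0$, these covectors fill
the annihilator of $r(\eta,\zeta)$, which has dimension $N-1 \geqslant 3$ and must
therefore be equal to that span. In any case, then, $r(\eta,\zeta)$ is
annihilated by $\xi$, $\eta$ and $\zeta$. So the trilinear form
$\chi(r(\eta,\zeta))$ is alternating in $\eta,\zeta,\chi$, and
equation~(\ref{eq:CYC}) for $\xi \wedge \eta$, $\xi \wedge \zeta$ and
$\xi \wedge \chi$ reads
\[
 -3 \, \chi\bigl( r(\eta,\zeta) \bigr) \, \xi~=~0~.
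\]
Hence $r=0$ for every $\xi$. It follows that
$R(\xi_1 \wedge \xi_2,\xi_3 \wedge \xi_4)$ changes sign under the transposition
$(13)$, as it does under $(12)$ and $(34)$, and is thus alternating in all four
arguments. It is therefore invariant under the even permutation $(13)(24)$. But
this permutation changes its sign, since $R$ is antisymmetric. So $R=0$.
\qed

The bounds on $N$ cannot be lowered. The two exceptions are well known (see
Refs~\cite{FG,Ry}), and both can be exhibited by shears.
\begin{exem}~ \label{exe:I2}
 (Type $\TI_2$, $m=5$.) Let $\alpha = e^0 \wedge \sigma$ with
 $\sigma = e^1 \wedge f_1 + e^2 \wedge f_2$. The solutions of
 $\xi \wedge \alpha = 0$ are the multiples of $e^0$, so $H = \ker e^0$ is
 invariant under the stabilizer. Let $w$ be the basis vector dual to $e^0$ and
 let $\beta = e^1 \wedge e^2$. Then
 $\beta \wedge \alpha_w = \beta \wedge \sigma = 0$. The shear $\beta \otimes w$
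 does not map $H \times H$ into $H$, so it is not removable.
\end{exem}
\begin{exem}~ \label{exe:II3}
 (Type $\TII_3$, $m=6$.) Let
 \[
  \alpha~=~f_{12} \wedge e^1 \wedge e^2 + f_{13} \wedge e^1 \wedge e^3
           + f_{23} \wedge e^2 \wedge e^3~.
 \]
 The subspace $L$ is the only one that satisfies equation~(\ref{eq:ML})
 \cite[Proposition~3]{FG}, so it is invariant under the stabilizer. Let $w$ be
 the basis vector dual to $e^1$ and let $\beta = f_{12} \wedge f_{13}$. Then
 $\alpha_w = -f_{12} \wedge e^2 - f_{13} \wedge e^3$, so
 $\beta \wedge \alpha_w = 0$. The shear $\beta \otimes w$ does not map
 $L \times L$ into $L$, so it is not removable.
\end{exem}


\section{The Darboux Theorem and its Converse} \label{sec:DT}

We can now assemble the results. If $\alpha$ is a form with kernel $K$, we call
the induced form $\alpha'$ on $V/K$ its \textbf{non-degenerate part}.
\begin{prp}~ \label{prp:KER}
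 If $\alpha'$ is a Darboux form, so is $\alpha$. If every real analytic closed
 form of linear type $\alpha$ is locally parallel, then all shears of $\alpha'$
 and, in degree three, all the forms $\tau_{u,v}$ built from $\alpha'$ are
 removable for $\alpha'$.
\end{prp}
\proof
The kernel of a closed form $\omega$ of type $\alpha$ has constant rank, and its
sections $X$ satisfy $\ii_X\omega = 0$ and $L_X\omega = 0$. So the kernel is
involutive, and $\omega$ is locally the pull-back of a closed form of type
$\alpha'$ under a submersion. This proves the first statement.

For the second, identify $V/K$ with a complement $V'$ of $K$. Let $\tau'$ be one
of the forms in question, let $\theta'$ be the map given by
Theorem~\ref{thm:DEF}, and put $\theta(x'+z) = \theta'(x') \oplus \mathrm{id}_K$
for $x' \in V'$ and $z \in K$. Then $\theta^*\alpha$ is the pull-back of
$\theta'^*\alpha'$ to $V$, so it is closed and analytic. By
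Proposition~\ref{prp:TOR}, $\tau'(x,y) = A_x y - A_y x$ for $x,y \in V'$, where
the $A_x$ belong to the stabilizer of $\alpha$. These endomorphisms preserve $K$
and induce on $V/K$ elements of the stabilizer of $\alpha'$. So $\tau'$ is
removable.
\qed

\begin{thm}[Darboux forms of degree three]~ \label{thm:MAIN}
 For a nonzero $3$-form $\alpha$ on a real vector space of any finite dimension,
 the following statements are equivalent:
 \begin{itemize}
  \item[(i)] Every smooth closed form of linear type $\alpha$ is flat.
  \item[(ii)] Every real analytic closed form of linear type $\alpha$ is locally
        parallel.
  \item[(iii)] The non-degenerate part of $\alpha$ is of type $\TI_N$ with
        $N \neq 2$ or of type $\TII_N$ with $N \geqslant 4$.
 \end{itemize}
\end{thm}
\proof
Clearly (i) implies (ii). Assume (ii). By Proposition~\ref{prp:KER} and
Theorem~\ref{thm:ALG3}, $\alpha'$ is of type $\TI_N$ or $\TII_N$. By the same
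proposition, Examples~\ref{exe:I2} and~\ref{exe:II3} exclude $\TI_2$ and
$\TII_3$. Since $\TII_2 = \TI_1$, this gives (iii).

Assume (iii). By Proposition~\ref{prp:KER} we may take $\alpha$ to be
non-degenerate. Let $\omega$ be closed and of type $\alpha$. In type $\TI_1$ it is
a volume form, hence flat.

In type $\TI_N$ with $N \geqslant 3$, Theorem~\ref{thm:INT} shows that $e^0$ is
locally a multiple of the differential of a function $t$. So
$\omega = dt \wedge \sigma$, where $\sigma$ is non-degenerate on the level sets of
$t$. It is also closed on them, because $dt \wedge d\sigma = 0$. The classical
Darboux theorem with a parameter provides coordinates $(t,q^i,p_i)$ in which
$\sigma \equiv \sum_i dq^i \wedge dp_i$ modulo $dt$. This is
equation~(\ref{eq:I}).

In type $\TII_N$ with $N \geqslant 4$, the distribution $L$ is involutive by
Theorem~\ref{thm:INT}, and flatness is the theorem of Refs~\cite{Mar,FG}. The
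argument is short. By the relative Poincar\'e lemma~\cite[Appendix~B]{FG}, a
closed form which vanishes upon contraction with any two vectors of an
involutive distribution has a local primitive which vanishes upon contraction
with any one of them. If $q^1,\ldots,q^N$ are independent first integrals of $L$,
we thus have $\omega = d \bigl( \sum_{i<j} p_{ij} \, dq^i \wedge dq^j \bigr)$ with
certain functions $p_{ij}$. A vector annihilated by all $dq^i$ and $dp_{ij}$ lies
in the kernel of $\omega$ and is therefore zero. As there are exactly $m$ of
these functions, they are coordinates, and we arrive at equation~(\ref{eq:II}).
\qed

\begin{thm}[Darboux forms of small codegree]~ \label{thm:CODEG}
 Let $\alpha$ be a nonzero form of degree $k \geqslant 3$ on a real vector space
 of dimension $m \leqslant k+3$. Then each of the statements (i) and (ii) of
 Theorem~\ref{thm:MAIN} holds if and only if $\alpha$ is decomposable.
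\end{thm}
\proof
If $\alpha$ is decomposable, $\alpha'$ is a volume form, so (i) and (ii) hold.
Otherwise $\alpha'$ has codegree between $1$ and $3$. By Theorem~\ref{thm:ALGC} it
has a shear which is not removable, and by Proposition~\ref{prp:KER}, (ii) fails,
as does (i).
\qed

\begin{rmk}~
 The number of linear types of $k$-forms in dimension $m$ can be finite only if
 $k \leqslant 3$ or $m-k \leqslant 3$, since otherwise $\binom{m}{k} > m^2$
 \cite{Mat}. Together with the classical case $k \leqslant 2$,
 Theorems~\ref{thm:MAIN} and~\ref{thm:CODEG} therefore determine the Darboux
 forms in all these cases, and in particular in all degrees for $m \leqslant 7$.
\end{rmk}
\begin{rmk}~ \label{rmk:SHARP}
 Neither theorem extends to the first remaining case, $k=4$ and $m=8$. Let
 $\sigma$ be a non-degenerate $2$-form on an $8$-manifold. If
 $\sigma \wedge \sigma$ is closed, then so is $\sigma$, because multiplication by
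 $\sigma$ is injective on $3$-forms. Hence the square of a linear symplectic form
 on $\mathbb{R}^8$ is a Darboux form. It is neither decomposable nor
 multilagrangian, since none of its nonzero contractions with a vector is
 decomposable. The equivalence of (i) and (ii) fails as well: a closed $4$-form
 with stabilizer $\mathrm{Spin}(7)$ is always parallel, but need not be
 flat~\cite{Br}.
\end{rmk}


\section{Conclusions and Outlook}

We have shown that the linear type of a closed $3$-form guarantees the existence
of canonical coordinates only for the two series~(\ref{eq:I}) and~(\ref{eq:II}),
with one member of each removed. The multilagrangian condition, originally
abstracted from the examples of field theory, is thus forced in this degree by
the mere requirement that Darboux's theorem should hold. Moreover, the matter is
decided at first order. Although an individual closed $3$-form may have
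obstructions to flatness of arbitrarily high order~\cite{LIL}, every linear type
that admits a non-flat closed form also admits one with nonzero intrinsic
torsion.

Two questions are not settled here. The first is the range
$4 \leqslant k \leqslant m-4$. The deformation~(\ref{eq:DEF}) is not available
there, because the product of two currents of degree $k-2$ has the degree $k-1$
of a potential only when $k=3$, and Remark~\ref{rmk:SHARP} shows that the answer
must look different. The second concerns forms on fiber bundles. When a
fibration is prescribed, as in Ref.~\cite{FG}, or when the involutivity of some
distribution is added to the hypotheses, only those deformations which preserve
this involutivity can be used, and further types admit canonical coordinates. It
would be interesting to classify these for $3$-forms over a two-dimensional
space-time.


\end{document}
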